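\documentclass[11pt]{article}
\usepackage{amssymb, amsmath, hyperref}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\K{\mathbb{K}}
\def\Res{{\rm Res}}

\newtheorem{defn}{Definition}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{proposition}[defn]{Proposition}
\newtheorem{theorem}[defn]{Theorem}
\newtheorem{hypothesis}[defn]{Hypothesis}
\newtheorem{algor}[defn]{Algorithm}

\newenvironment{proof}[1]{
  \trivlist \item[\hskip \labelsep{\it #1}]}{\hfill\mbox{$\square$}
  \endtrivlist}

\title{Sampling sign conditions with a single deformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jeronimo, Perrucci and Sabia gave two probabilistic algorithms that
compute sample points, one for sign conditions over a regular family
of real polynomials and one for closed sign conditions over an
arbitrary family. We give a short proof of their theorem in which one
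algorithm does both jobs. The main observation is that a generic
deformation of the Lagrange systems to products of linear forms
recovers every strict local minimum, however singular the constraints
are. For closed sign conditions, this also removes a factor $2^s$ from
the $s$th term of the complexity bound, and the degree bound no longer
has to be even.
\end{abstract}

\section{Introduction}

Let $f_1,\dots,f_m\in\R[x_1,\dots,x_n]$. A \emph{sign condition} over
these polynomials prescribes one of the relations $<0$, $=0$, $>0$ for
each of them, and a \emph{closed sign condition} prescribes one of
$\le0$, $=0$, $\ge0$. The points of $\R^n$ that satisfy the condition
form its \emph{realization}. The usual way to find out which
realizations are non-empty is to compute a finite sample that meets
all their connected components.

Seidenberg \cite{Sei} obtained points on a real variety by minimizing
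a distance. Critical points were later the basis of algorithms of
single exponential complexity (\cite{GV}, \cite{Ren}, \cite{BPR96}),
and the distance function was applied to singular varieties in
\cite{RRS} and \cite{ARS}. For smooth varieties, sharper bounds come
from polar varieties (\cite{BGHP}, \cite{SS03}). Bit complexity
estimates can be found in \cite{EGS} for that case and in \cite{BGS}
for one inequation.

In this paper we give a simpler proof of the main theorem of Jeronimo,
Perrucci and Sabia \cite{JPS}. Their proof locates extrema of
coordinate functions. A cylindrical decomposition shows that, in
generic coordinates, the finite extrema are attained, and a recursion
on the variables takes care of the components without extrema. The
Lagrange systems are then solved by deformation, in two different
ways. For regular families these systems are shown to have finitely
many solutions, and the initial system consists of products of linear
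forms. For arbitrary families the solutions need not be isolated, so
the deformed system is required to be a Lagrange system too. This
calls for a second initial system, built from Chebyshev polynomials,
Cauchy matrices and prime numbers, and for a second solver, because
its zeros are irrational.

Our argument runs as follows. The point of the closure of a component
that is nearest to a generic point of $\R^n$ is a strict local minimum
of the distance on a variety defined by some of the $f_i$. We deform
each Lagrange system to products of linear forms, scaled by a matrix
$\theta$ of parameters, and take the lowest coefficient $Q$ of a
resultant with respect to the deformation variable. The deformed
system is no longer a Lagrange system. However, $\theta$ can be
adjusted so that, \emph{at one given point}, it agrees with the
Lagrange system of an affine perturbation of the minimization problem.
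We do this at the minimizers of the perturbed problems and pass to the
limit. It follows that one of the polynomials $Q$ vanishes at the
original minimum, identically in $\theta$.

The result is the following (see Theorem \ref{main}):

\medskip

\noindent\textbf{Theorem }\emph{Let $\K\subset\R$ be an effective
field. There is a probabilistic algorithm whose input is a
straight-line program of length $L$ for polynomials
$f_1,\dots,f_m\in\K[x_1,\dots,x_n]$ of degree at most $d$, where
$d\ge2$, and whose output is a finite set $\mathcal M$, given by
geometric resolutions, such that:
\begin{itemize}
\item if the polynomials satisfy Hypothesis \ref{hyp}, then
$\mathcal M$ meets the closure of every connected component of the
realization of every sign condition;
\item for arbitrary polynomials, $\mathcal M$ meets every connected
component of the realization of every closed sign condition.
\end{itemize}
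With $\nu=n\log(2d)$, the number of operations in $\K$ is}
\begin{equation}\label{bound}
O\Big(n^3\nu\log(\nu)\,(L+n^2)\sum_{s=1}^{\min\{m,n\}}
\binom ms\Big(\binom{n-1}{s-1}d^n\Big)^2\Big).
\end{equation}

\medskip

As $n$ and $\nu$ are $O(\log d^n)$, the factor in front of the sum is
$L$ up to poly-logarithmic factors. This is the bound of \cite{JPS}
for the first task. For the second task, \cite{JPS} requires $d$ to be
even, has $L+d$ in place of $L$, and multiplies the $s$th term by
$2^s$. The versions with explicit logarithmic factors in
\cite[Sections 4 and 5]{JPS} also follow from (\ref{bound}).

The closest later work is that of Jeronimo and Perrucci \cite{JP}.
They allow any polynomial objective, and choosing a distance there
would avoid the analysis at infinity. Their proof still uses the
Chebyshev system and its solver, a decomposition of the deformation
variety, and a lemma stating that $n+1$ deformed hypersurfaces do not
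meet. We need none of these. Hauenstein \cite{Hau} treats singular
varieties numerically with the Lagrange system that we use. He
perturbs the constant terms and obtains the starting points from a
separate computation. Safey El Din and Schost \cite{SS18} deform from
products of linear forms to find the nonsingular solutions of a
multihomogeneous system.

Most of our tools are known. The lowest coefficient of a perturbed
resultant is Canny's generalized characteristic polynomial \cite{Can};
its factors that do not depend on the perturbation are studied in
\cite{Roj} and \cite{Pog}. Thickening the constraints and following
the minimizers is done in \cite{BPR96}, \cite{JPS} and \cite{JP}.
Initial systems made of linear factors go back to \cite{MS}. Our
solver is the one given in \cite{JPS} for regular families, run at a
smaller precision as in \cite{SS18}. The step that we have not found
elsewhere is the pointwise adjustment of parameters in Proposition
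\ref{key}. Besides textbook facts, the proofs use only the results
stated in Section \ref{prelim}.

Section \ref{prelim} fixes our conventions. Section \ref{approach}
contains the geometric argument, and Section \ref{algorithms} gives
the algorithm and its cost.

\section{Preliminaries}\label{prelim}

\subsection{Notation}

We fix $m,n\ge1$, $d\ge2$ and $f_1,\dots,f_m\in\K[x_1,\dots,x_n]$ of
degree at most $d$. For $I\subset\{1,\dots,m\}$, let
$V_I=\{x\in\R^n\mid f_i(x)=0\hbox{ for all }i\in I\}$, so that
$V_\emptyset=\R^n$. We write $\partial_j=\partial/\partial x_j$ and
$y\cdot x=\sum_jy_jx_j$. A bar denotes Euclidean closure, and
logarithms are binary.

A choice of parameters is \emph{generic} if it avoids a proper
algebraic subset, which may depend on the input and on earlier
choices. We use two standard facts \cite[Chapter 2]{BCR}: a
semialgebraic set has finitely many connected components, all of them
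semialgebraic, and a semialgebraic function on $\R^n$ is
differentiable at a generic point.

\subsection{Algorithms and complexity}\label{costs}

The model is that of \cite{JPS}. We count arithmetic operations and
comparisons in $\K$. The input is a straight-line program (slp), that
is, a list of $L$ additions, subtractions and multiplications that
evaluates $f_1,\dots,f_m$. A probabilistic algorithm draws rational
parameters at random and is correct whenever they are generic.

Put $\nu=n\log(2d)$ and $\mu=\nu\log\nu$. Every degree $k$ that occurs
below satisfies $\log k=O(\nu)$. For such $k$, products and divisions
of univariate polynomials of degree $k$, or of power series at
precision $k$, cost $O(k\mu)$. A gcd costs $O(k\nu\mu)$, and so does
recovering a quotient of two polynomials of degree at most $k$ from
$2k+1$ terms of its power series. A product of bivariate polynomials
with partial degrees $k$ and $k'$ costs $O(kk'\mu)$. For all this, see
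\cite[Chapters 5, 8, 9 and 11]{vzG}. An slp for a polynomial yields
one for its gradient that is longer by at most a constant factor
\cite{BS}.

\subsection{Geometric resolutions}

Let $Z\subset\C^n$ be finite, and let $\alpha\in\Q^n$ be such that
$z\mapsto\alpha\cdot z$ is injective on $Z$. A \emph{geometric
resolution} of $Z$ is a list $q,\tilde q,v_1,\dots,v_n\in\K[U]$ in
which $q=\prod_{z\in Z}(U-\alpha\cdot z)$, the other polynomials have
smaller degree, $\tilde q$ is coprime to $q$, and
$z_j=v_j(\alpha\cdot z)/\tilde q(\alpha\cdot z)$ for all $z\in Z$ and
$1\le j\le n$.

\subsection{Bihomogeneous resultants}

Consider $n+s+1$ bihomogeneous forms on $\P^n\times\P^s$ with nonzero
bidegrees $(a_k,b_k)$. Let $N_k$ be the coefficient of $X^nY^s$ in
$\prod_{l\ne k}(a_lX+b_lY)$, and assume that some $N_k$ is positive.
The \emph{resultant} $\Res$ is a polynomial over $\Q$ in the
coefficients of the forms, with the following properties (see
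\cite{Rem} or \cite[Section 1.3]{DKS}; for $s=0$ it is Macaulay's
resultant):
\begin{itemize}
\item[(R1)] It is homogeneous of degree $N_k$ in the coefficients of
the $k$th form.
\item[(R2)] Over an algebraically closed field of characteristic zero,
it vanishes exactly when the forms have a common zero in
$\P^n\times\P^s$.
\end{itemize}

\section{General approach}\label{approach}

\subsection{Reduction to strict local minima}

The regularity assumption is the following. In \cite{JPS} it is
imposed at all complex points, but we only need it at the real ones.

\begin{hypothesis}\label{hyp}
At each $x\in\R^n$, the gradients of those polynomials among
$f_1,\dots,f_m$ that vanish at $x$ are linearly independent.
\end{hypothesis}

Let $\mathcal C$ be the finite family of the connected components of
the realizations of all closed sign conditions. If Hypothesis
\ref{hyp} holds, we add to $\mathcal C$ those of all sign conditions.
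Components of the first kind are closed, so both tasks amount to
finding a point in $\overline C$ for every $C\in\mathcal C$.

The next two lemmas are standard (for the first, compare
\cite[Chapter 13]{BPR} and \cite[Section 2]{BGHS}).

\begin{lemma}\label{local}
Let $C\in\mathcal C$, $z\in\overline C$ and
$I=\{1\le i\le m\mid f_i(z)=0\}$. Then $V_I\cap N\subset\overline C$
for some neighborhood $N$ of $z$.
\end{lemma}

\begin{proof}{Proof:}
Let $X$ be the realization of which $C$ is a component. Take $N$ so
small that the $f_i$ with $i\notin I$ have constant sign on it.

If the condition is closed, then $z\in C$, and we may assume that $N$
meets no other component of $X$. The polynomials have the same signs
on $V_I\cap N$ as at $z$, so $V_I\cap N\subset X\cap N\subset C$.

Otherwise Hypothesis \ref{hyp} holds, and the $f_i$ with $i\in I$ are
part of a system of local coordinates centered at $z$. Take $N$ to be
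an open cube in these coordinates. Then $X\cap N$ is non-empty and is
defined by prescribing the signs of the coordinates $f_i$, $i\in I$.
Hence it is connected and its closure contains $V_I\cap N$. Since it
meets $C$, it lies in $C$.
\end{proof}

\begin{lemma}\label{nearest}
Let $X\subset\R^n$ be closed, semialgebraic and non-empty. For generic
$a\in\R^n$, exactly one point of $X$ is nearest to $a$.
\end{lemma}

\begin{proof}{Proof:}
The function $\delta(b)=\min_{x\in X}|x-b|^2$ is semialgebraic, so it
is differentiable at a generic $a$. If $z\in X$ is nearest to $a$,
then $b\mapsto|z-b|^2-\delta(b)$ is non-negative and vanishes at $a$.
Thus $\nabla\delta(a)=2(a-z)$, which determines $z$.
\end{proof}

From now on, $f_0=|x-a|^2$ for a generic $a\in\Q^n$. For
$C\in\mathcal C$, let $z_C$ be the point of $\overline C$ nearest to
$a$. By the two lemmas, \emph{each $z_C$ is a strict local minimum of
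$f_0$ on some $V_I$.} We make no further use of Hypothesis \ref{hyp}.

\subsection{The deformation and its initial system}\label{deformation}

Choose generic affine forms $\ell_1,\dots,\ell_{m+n}\in\Q[x]$ and set
$$
g_i=\prod_{k=1}^{d}(\ell_i-k)\quad(1\le i\le m),\qquad
p_j=\prod_{k=1}^{d-1}(\ell_{m+j}-k)\quad(1\le j\le n).
$$
By genericity, any $n$ of the forms have independent linear parts, no
$n+1$ of the polynomials $g_i,p_j$ have a common zero in $\P^n$, and
none of these polynomials vanishes at any of the points $z_C$.

Let $\theta=(\theta_{ij})_{0\le i\le m,\,0\le j\le n}$ be a matrix of
parameters. For $S\subset\{1,\dots,m\}$ of cardinality $s$, with
$0\le s\le n$, consider the following polynomials in $x$ and
$\lambda=(\lambda_i)_{i\in S\cup\{0\}}$:
\begin{equation}\label{system}
\begin{array}{ll}
F_i=f_i+t\,\theta_{i0}\,g_i & (i\in S),\\[2mm]
G_j=\displaystyle\sum_{i\in S\cup\{0\}}
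\lambda_i\,(\partial_jf_i+t\,\theta_{ij}\,p_j) & (1\le j\le n).
\end{array}
\end{equation}
At $t=0$ this is the Lagrange system of $f_0$ on $V_S$, with
homogeneous multipliers. Using a new variable $x_0$, we regard $F_i$
and $G_j$ as forms on $\P^n\times\P^s$ of bidegrees $(d,0)$ and
$(d-1,1)$. The coefficients of $t$ make up the \emph{initial system}
$$
\theta_{i0}\,g_i\quad(i\in S),\qquad p_j\Lambda_j\quad(1\le j\le n),
\qquad\hbox{where }\Lambda_j=\sum_{i\in S\cup\{0\}}\theta_{ij}\lambda_i.
$$
Put
$$
D=D_s=\binom ns d^s(d-1)^{n-s},\qquad
E=\frac{sD}{d}+\frac{(n-s)D}{d-1}\le\frac{2nD}{d}.
$$

\begin{lemma}\label{initial}
For generic rational $\theta$, the initial system has exactly $D$
zeros in $\P^n\times\P^s$. They are rational, lie in the chart
$x_0=\lambda_0=1$ and have distinct $x$-parts. In this chart the
Jacobian matrix is invertible at each of them.
\end{lemma}

\begin{proof}{Proof:}
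We may assume that all square submatrices of $\theta$ are invertible.
Then any $s$ of the $\Lambda_j$ have a single common zero in $\P^s$,
at which $\lambda_0$ and the remaining $\Lambda_j$ are nonzero.

At a zero of the system, the $s$ polynomials $g_i$, $i\in S$, vanish,
so at most $n-s$ of the $p_j$ do. At most $s$ of the $\Lambda_j$
vanish. Since all $n$ products $p_j\Lambda_j$ vanish, there is a set
$J$ of $n-s$ indices such that $p_j=0$ exactly for $j\in J$ and
$\Lambda_j=0$ exactly for $j\notin J$.

Conversely, choose such a set $J$ and one factor of each $g_i$,
$i\in S$, and of each $p_j$, $j\in J$. There are $D$ choices. The $n$
chosen factors and the $\Lambda_j$, $j\notin J$, form an invertible
linear system over $\Q$ in the chart $x_0=\lambda_0=1$, and they have
no common zero outside it. Two factors of the same $g_i$ or $p_j$
differ by a nonzero constant, so the $x$-part of the solution
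determines the choice. For the same reason, each polynomial of the
initial system has just one linear factor vanishing at the solution.
The Jacobian matrix there is therefore the matrix of the linear
system, with its rows multiplied by nonzero numbers.
\end{proof}

With new variables $U$ and $y=(y_1,\dots,y_n)$, define
$$
R_S(t,\theta,U,y)=\Res\big((F_i)_{i\in S},\,G_1,\dots,G_n,\,
Ux_0-y\cdot x\big)\in\K[t,\theta,U,y].
$$

\begin{lemma}\label{product}
We have $\deg_tR_S\le E$. Fix a generic rational $\theta$ and put
$\tau=1/t$. The zeros of the initial system lift to zeros of
(\ref{system}) with $x_0=\lambda_0=1$ and coordinates in $\K[[\tau]]$.
If $\xi_1,\dots,\xi_D$ are their $x$-parts, then
\begin{equation}\label{R}
R_S=c(t)\prod_{k=1}^D(U-y\cdot\xi_k)\qquad\hbox{with }0\ne c\in\K[t].
\end{equation}
\end{lemma}

\begin{proof}{Proof:}
By (R1), the resultant has degree $D$ in the last form, $D/d$ in each
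$F_i$, and $\binom{n-1}{s}d^s(d-1)^{n-s-1}=\frac{(n-s)D}{n(d-1)}$ in
each $G_j$. So $R_S$ is homogeneous of degree $D$ in $(U,y)$ and has
degree at most $E$ in $t$. Its coefficient of $t^E$ is the resultant
of the initial system and $Ux_0-y\cdot x$, which is a nonzero
polynomial in $(U,y)$ by (R2) and Lemma \ref{initial}.

At $\tau=0$ the polynomials $\tau F_i,\tau G_j$ reduce to the initial
system, so Hensel's lemma provides the lifts. By (R2), each of the $D$
distinct forms $U-y\cdot\xi_k$ divides $R_S$ in $\K((\tau))[U,y]$.
Comparing degrees gives (\ref{R}), where $c$ is the coefficient of
$U^D$ in $R_S$.
\end{proof}

In particular $R_S\ne0$. Treating $\theta$ as a matrix of variables,
write
$$
R_S=t^{e}\,Q_S(\theta,U,y)+\hbox{terms of higher degree in }t,
\qquad Q_S\ne0 .
$$
The polynomial $Q_S$ remains nonzero when we substitute a generic
rational $\theta$, and it then factors as
\begin{equation}\label{Q}
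Q_S(\theta,U,y)=b(y)\prod_{z\in Z_S}(U-y\cdot z)^{r_z},
\end{equation}
with $0\ne b\in\C[y]$, $r_z\ge1$ and $Z_S\subset\C^n$ a set of at most
$D$ points. Indeed, by (\ref{R}) the coordinates of the $\xi_k$ are
algebraic over $\K(t)$, so we may read (\ref{R}) over the field of
complex Puiseux series in $t$. The lowest coefficient of
$U-y\cdot\xi_k$ is $U-y\cdot\xi_k(0)$ if $\xi_k$ has no pole at $t=0$,
and is a nonzero linear form in $y$ otherwise. Multiplying these
coefficients gives (\ref{Q}).

\subsection{Recovering the minima}

A strict local minimum need not come from an isolated solution of the
Lagrange system. For instance, if $n=2$ and $f_1=x_2^2$, the system
for $S=\{1\}$ vanishes on the whole line $x_2=0$, $\lambda=(0:1)$. The
next proposition shows that the sets $Z_S$ contain the minimum
nevertheless.

\begin{proposition}\label{key}
Let $z$ be a strict local minimum of $f_0$ on $V_I$ at which no $g_i$
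and no $p_j$ vanishes. Then there is $S\subset I$ with $\#S\le n$ such
that $Q_S(\theta,y\cdot z,y)$ is the zero polynomial in $(\theta,y)$.
In particular, $z\in Z_S$ for generic $\theta$.
\end{proposition}

\begin{proof}{Proof:}
For $\sigma=(\sigma_0,\dots,\sigma_m)\in\{1,-1\}^{m+1}$, write
$\theta^\sigma=(\sigma_i\theta_{ij})$. Suppose that there is no such
$S$. Finitely many nonzero polynomials are simultaneously nonzero at
some real point, so we can fix \emph{real} $\theta$ and $y$ with
\begin{equation}\label{nonzero}
Q_S(\theta^\sigma,y\cdot z,y)\ne0\qquad
\hbox{for all $\sigma$ and all $S\subset I$ with $\#S\le n$}.
\end{equation}
Put $g_0=1$ and define the affine functions
$$
w_i(x)=\theta_{i0}\,g_i(z)+\sum_{j=1}^n\theta_{ij}\,p_j(z)\,(x_j-z_j)
\qquad(0\le i\le m).
$$

Let $B$ be a closed ball centered at $z$ on which no $g_i$ or $p_j$
vanishes, and such that $z$ is the only minimizer of $f_0$ on
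$V_I\cap B$. For $t>0$, let $x(t)$ minimize $f_0+tw_0$ on the compact
set
$$
K_t=\{x\in B\ :\ |f_i(x)|\le t\,|w_i(x)|\hbox{ for all }i\in I\},
$$
which contains $z$. Every accumulation point $x^*$ of $x(t)$ as
$t\to0$ lies in $V_I\cap B$ and satisfies $f_0(x^*)\le f_0(z)$. Hence
$x(t)\to z$, and $x(t)$ is interior to $B$ for small $t$.

For such a $t$, let $A\subset I$ index the inequalities that are
equalities at $x(t)$. Choose $\sigma$ with $\sigma_0=1$ so that the
functions $\varphi_i=f_i+t\sigma_iw_i$ vanish at $x(t)$ for $i\in A$.
Near $x(t)$, the set $\{\varphi_i=0\hbox{ for all }i\in A\}$ is
contained in $K_t$, so $x(t)$ is a local minimum of
$\varphi_0=f_0+tw_0$ on it. If $\#A\le n$, let $S=A$. Otherwise let
$S$ consist of any $n$ elements of $A$. In both cases there is
$\lambda\ne0$ such that
\begin{equation}\label{lagrange}
\varphi_i(x(t))=0\quad(i\in S),\qquad
\sum_{i\in S\cup\{0\}}\lambda_i\nabla\varphi_i(x(t))=0.
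\end{equation}
In the first case this is Lagrange's rule. In the second, it holds
because $n+1$ vectors of $\R^n$ are linearly dependent.

Now define a matrix $\eta(t)$ by
$$
\eta_{i0}(t)=\frac{\sigma_i\,w_i(x(t))}{g_i(x(t))},\qquad
\eta_{ij}(t)=\frac{\sigma_i\,\theta_{ij}\,p_j(z)}{p_j(x(t))}
\qquad(0\le i\le m,\ 1\le j\le n).
$$
At the point $x(t)$ we have $f_i+t\eta_{i0}(t)g_i=\varphi_i$ and
$\partial_jf_i+t\eta_{ij}(t)p_j=\partial_j\varphi_i$. So
(\ref{lagrange}) says that $(x(t),\lambda)$ is a zero of
(\ref{system}) with parameter matrix $\eta(t)$. By (R2),
$$
R_S\big(t,\eta(t),y\cdot x(t),y\big)=0 .
$$
Let $t\to0$ along a sequence on which $S$ and $\sigma$ are constant.
Then $\eta(t)\to\theta^\sigma$. Dividing the last equation by $t^e$
and taking the limit, we get $Q_S(\theta^\sigma,y\cdot z,y)=0$, which
contradicts (\ref{nonzero}).

The last assertion follows by setting $U=y\cdot z$ in (\ref{Q}).
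\end{proof}

\section{Regular intersections and closed sign conditions}
\label{algorithms}

\subsection{Symbolic deformation algorithm}

It remains to compute the sets $Z_S$. The initial zeros are rational,
so we can lift them one at a time, as in \cite[Section 4]{JPS}. The
coordinates are read from derivatives with respect to $y$, a device
due to Kronecker (see \cite{GLS}).

\begin{proposition}\label{solver}
For generic rational $\theta$ and generic $\alpha\in\Q^n$, a geometric
resolution of $Z_S$ can be computed with
$O\big(n^2\mu\,(L+n^2+nd)\,D^2/d\big)$ operations in $\K$.
\end{proposition}

\begin{proof}{Proof:}
We assume that $b(\alpha)\ne0$ in (\ref{Q}) and that
$z\mapsto\alpha\cdot z$ is injective on $Z_S$. We omit the fixed
matrix $\theta$ from the notation and put $L'=L+n^2+nd$.

\medskip

\noindent{\sc First step:} Compute $\xi_1,\dots,\xi_D$ modulo
$\tau^{2E+1}$.

Each initial zero solves a linear system, at cost $O(n^3)$. The
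polynomials $\tau F_i,\tau G_j$ have an slp of length $O(L')$: the
gradient of $\sum_i\lambda_if_i$ takes $O(L+n)$ instructions and the
initial system takes $O(n^2+nd)$. A Newton iteration evaluates these
polynomials and their Jacobian matrix and solves a linear system, with
$O(nL'+n^3)=O(nL')$ operations on truncated series. The precision
doubles at each iteration, so all $D$ lifts together cost
$O(nL'DE\mu)$.

\medskip

\noindent{\sc Second step:} Compute the polynomials
$H,H_1,\dots,H_n$ in $U$ defined by
$$
H=\prod_{k=1}^D(U-\alpha\cdot\xi_k),\qquad
\frac{H_j}{H}=\sum_{k=1}^D\frac{(\xi_k)_j}{U-\alpha\cdot\xi_k}.
$$

Adding the fractions along a balanced binary tree gives them modulo
$\tau^{2E+1}$. There are $O(\nu)$ levels, each of cost $O(nDE\mu)$. By
(\ref{R}),
\begin{equation}\label{H}
c(t)H=R_S(t,U,\alpha),\qquad
c(t)H_j=-\frac{\partial R_S}{\partial y_j}(t,U,\alpha).
\end{equation}
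So each of their $O(nD)$ coefficients is a quotient of polynomials of
degree at most $E$ in $t$, and hence also in $\tau$. We recover these
rational functions exactly, at total cost $O(nDE\nu\mu)$.

\medskip

\noindent{\sc Third step:} Let $\kappa$ be the least order at $t=0$ of
a coefficient of $H$. Compute the values $h,h_j\in\K[U]$ of
$t^{-\kappa}H$ and $t^{-\kappa}H_j$ at $t=0$.

Let $\gamma t^{e'}$ be the lowest term of $c$. Since
$Q_S(U,\alpha)\ne0$, (\ref{H}) shows that $\kappa=e-e'$, that the
values exist, and that
$$
\gamma h=Q_S(U,\alpha),\qquad
\gamma h_j=-\frac{\partial Q_S}{\partial y_j}(U,\alpha).
$$
This step only inspects lowest terms, and costs $O(nDE)$.

\medskip

\noindent{\sc Fourth step:} Return the monic square-free part $q$ of
$h$, together with $\tilde q=qh'/h$ and $v_j=(qh_j/h)\bmod q$ for
$1\le j\le n$.

By (\ref{Q}), $q=\prod_{z\in Z_S}(U-\alpha\cdot z)$, and logarithmic
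differentiation gives
$$
\frac{h'}{h}=\sum_{z\in Z_S}\frac{r_z}{U-\alpha\cdot z},\qquad
\frac{h_j}{h}=-\frac{(\partial b/\partial y_j)(\alpha)}{b(\alpha)}
+\sum_{z\in Z_S}\frac{r_z\,z_j}{U-\alpha\cdot z}.
$$
Thus $qh'/h$ and $qh_j/h$ are polynomials. Their values at
$\alpha\cdot z$ are $r_zq'(\alpha\cdot z)\ne0$ and
$z_jr_zq'(\alpha\cdot z)$. So the output is a geometric resolution of
$Z_S$. This step costs $O(nD\nu\mu)$.

\medskip

Since $\nu\le nd\le L'$, the total cost is $O(nL'DE\mu)$. The stated
bound follows from $E\le2nD/d$.
\end{proof}

\subsection{Main algorithm}

\begin{algor}\label{alg}\ \par\smallskip

\noindent\emph{Input}: An integer $d\ge2$ and an slp of length $L$ for
$f_1,\dots,f_m\in\K[x_1,\dots,x_n]$, all of degree at most $d$.

\smallskip
\noindent\emph{Output}: A finite set $\mathcal M\subset\C^n$, as a
list of geometric resolutions.

\smallskip
\noindent\emph{Procedure}:
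\begin{enumerate}
\item Draw at random over $\Q$ the point $a$, the forms
$\ell_1,\dots,\ell_{m+n}$, the matrix $\theta$ and the vector
$\alpha$.
\item For each $S\subset\{1,\dots,m\}$ with $0\le\#S\le n$, compute a
geometric resolution of $Z_S$ by Proposition \ref{solver}.
\item Return these resolutions, which describe
$\mathcal M=\bigcup_SZ_S$.
\end{enumerate}
\end{algor}

\begin{theorem}\label{main}
For generic choices in its first step, Algorithm \ref{alg} returns a
set $\mathcal M$ that meets every connected component of the
realization of every closed sign condition over $f_1,\dots,f_m$. Under
Hypothesis \ref{hyp}, $\mathcal M$ also meets the closure of every
connected component of the realization of every sign condition. The
number of operations in $\K$ is bounded by (\ref{bound}).
\end{theorem}

\begin{proof}{Proof:}
Let $C\in\mathcal C$. By Lemmas \ref{local} and \ref{nearest}, the
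point $z_C\in\overline C$ is a strict local minimum of $f_0$ on some
$V_I$. By the choice made in Section \ref{deformation}, no $g_i$ or
$p_j$ vanishes at it. Proposition \ref{key} gives $z_C\in\mathcal M$,
which proves both assertions about $\mathcal M$.

For the cost, let $1\le s\le n$ and $B_s=\binom{n-1}{s-1}d^n$. With
$\rho=1-1/d$,
$$
\frac{D_s}{B_s}=\frac ns\,\rho^{\,n-s}\le(n-s+1)\,\rho^{\,n-s}
\le\sum_{k=0}^{n-s}\rho^k\le\min\{n,d\}.
$$
Therefore
$$
(L+n^2+nd)\,\frac{D_s^2}{d}\le n(L+n^2)B_s^2+n^3B_s^2
\le2n(L+n^2)B_s^2 .
$$
By Proposition \ref{solver}, each of the $\binom ms$ sets of
cardinality $s$ costs $O(n^3\mu(L+n^2)B_s^2)$. As
$D_0=(d-1)^n\le B_1$, the bound for $s=1$ also covers $S=\emptyset$.
Summing over $s$ gives (\ref{bound}).
\end{proof}

\end{document}
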